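\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Hy}{\mathbb H}
\newcommand{\scri}{\mathscr I}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lb}{\underline L}
\newcommand{\thb}{\underline\theta}
\newcommand{\tf}{\mathring\nabla^2}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Time-flat STCMC spheres and the center of mass]{Time-flat spheres of constant spacetime mean curvature and the center of mass of a radiating system}
\author{Claude}
\date{Autonomous unpublished manuscript}

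\begin{document}

\begin{abstract}
We prove a theorem of Huisken--Yau type at null infinity. In a spacetime with smooth null infinity, decaying Bondi news of arbitrary size and timelike final energy-momentum, every point near null infinity lies on a time-flat sphere of constant spacetime mean curvature (STCMC). As their radius diverges, these spheres accumulate on distinguished cuts of null infinity, which locate the center of mass with no supertranslation ambiguity. Under a scale invariant bound on the news, which always holds at early and late times, the spheres are unique and foliate a neighborhood of null infinity. Without such a bound, the cuts can fail to be unique even if the radiated energy is arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

An isolated gravitating system can be observed from spatial infinity, along asymptotically Euclidean slices, or from future null infinity $\scri$, along hyperboloidal slices and light cones. Only from $\scri$ does one see the system lose mass and recoil. This paper concerns the position of the system as seen from $\scri$.

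At spatial infinity there is a geometric answer. Huisken--Yau \cite{HY} defined the center of mass by a foliation with spheres of constant mean curvature. Cederbaum--Sakovich \cite{CS} showed that, away from time symmetry, one should prescribe the \emph{spacetime mean curvature} $\mathcal H$, the Lorentzian length of the mean curvature vector. For asymptotically hyperbolic metrics, a foliation was constructed by Neves--Tian \cite{NT}, and its center was studied by Cederbaum--Cortier--Sakovich \cite{CCS}. Recently Tenan \cite{T} obtained a foliation by constant spacetime mean curvature (STCMC) surfaces for hyperboloidal data that agree with Schwarzschild data to high order, and showed that the hyperbolic barycenters of the leaves converge. Kr\"oncke--Wolff \cite{KW1,KW2} proved existence and uniqueness of STCMC foliations of asymptotically Schwarzschildean light cones.

These results leave the position of a radiating system undetermined. At the end of a hyperboloidal slice, hyperbolic space is the space of unit timelike vectors, so a hyperbolic barycenter is a velocity. Position is encoded in the \emph{cut} of $\scri$ at which the slice ends: in Minkowski space, an event corresponds to the cut made by its light cone. A center of mass should therefore be a one-parameter family of cuts. But the asymptotic symmetry group contains the supertranslations, which take any cut to any other, and radiation destroys the four-parameter family of preferred cuts found by Newman--Penrose \cite{NP} in its absence.

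There are several approaches to this problem. Moreschi \cite{M1} introduced the \emph{nice sections} of $\scri$ and proposed to select a center of mass among them by the vanishing of a dipole \cite{M2,GM}. Dain--Moreschi \cite{DM} proved that nice sections exist under a pointwise bound on the news. A different proposal, based on shear-free congruences, is surveyed in \cite{ANK}. Chen--Wang--Wang--Yau \cite{CWWY} correct the charges instead of selecting cuts. For small perturbations of Kerr, Klainerman--Shen--Wan \cite{KSW} obtain a canonical foliation of $\scri$ from the GCM spheres of Klainerman--Szeftel \cite{KS}. We know of no earlier theorem that produces center of mass cuts, or spheres converging to them, for radiation of arbitrary strength.

As in \cite{KS}, we let the spheres move in both normal directions. This calls for a second equation, and we use the \emph{time-flat} condition of Bray--Jauregui \cite{BJ}:
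\begin{equation}\label{system}
\mathcal H=\frac2\sigma,\qquad \dv_\Sigma\alpha=0.
\end{equation}
Here $\alpha$ is the connection form of the normal bundle in the mean curvature gauge, and we call the constant $\sigma$ the \emph{radius}. The system refers to no slice and to no coordinates.

We work with a metric in Bondi--Sachs coordinates $(u,r,x)\in\R\times\R^+\times\Sp$ which is smooth at $\scri=\{r=\infty\}$. We call the spacetime \emph{admissible} if its news tensor $N$ satisfies
\begin{equation}\label{decay}
|N|+|\nabla N|\le\eta\,(1+|u|)^{-1-\delta}
\end{equation}
for some $\eta,\delta>0$, and its final Bondi energy-momentum is future timelike; see Definition \ref{admissible}. The constant $\eta$ may be large. The second condition, also imposed in \cite{DM}, excludes systems that disperse completely. We write $\mathcal B_\sigma(\Lambda)$ for the class of spheres
\[
\{u=f(x),\ r=\sigma e^{\varphi(x)}\},\qquad \|f\|_{C^2}+\|\varphi\|_{C^2}\le\Lambda .
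\]
The \emph{mean time} of such a sphere, or of the cut $\{u=f\}$, is the average of $f$.

A \emph{center cut} is a cut on which the electric part of the shear vanishes, and whose mass dipole vanishes in its own rest frame. The precise formula, given in Definition \ref{centerdef}, is dictated by \eqref{system}. The notion does not depend on the Bondi coordinates.

\begin{thm}\label{main}
In every admissible spacetime the following hold.
\begin{enumerate}
\item Every point of $\scri$ lies on a center cut, and there is a center cut of every mean time.
\item For each $T>0$ there are $\Lambda$ and $\sigma_0$ such that every point with $|u|\le T$ and $r\ge\sigma_0$ lies on a smooth time-flat STCMC sphere in $\mathcal B_\sigma(\Lambda)$, where $\sigma$ is its radius. There is also such a sphere with any prescribed radius $\sigma\ge\sigma_0$ and mean time $t\in[-T,T]$.
\item For any $\Lambda$, let $\Sigma_j\in\mathcal B_{\sigma_j}(\Lambda)$ be time-flat STCMC spheres of radii $\sigma_j\to\infty$. Then a subsequence converges smoothly to a center cut $S$. Along it, the metrics $\sigma_j^{-2}g_{\Sigma_j}$ converge to the round metric of the rest frame of $S$, and the Hawking masses converge to the Bondi rest mass of $S$.
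\end{enumerate}
\end{thm}

Uniqueness depends on the strength of the radiation. Let $M$, $J$, $C$ and $m$ be the rest mass, angular momentum, shear and mass aspect of a center cut $S$ in its rest frame. We say that $S$ is \emph{quiet} if
\begin{equation}\label{quiet}
\nu(S):=\sup_S|N|\cdot\frac{\|C\|_{H^1}+\|m\|_{H^{-1}}+|J|^{1/2}}{M}\le\nu_0,
\end{equation}
where $\nu_0>0$ is a universal constant fixed in Lemma \ref{lapse}. This condition is scale invariant and involves no integral of the news over time.

\begin{thm}\label{foliation}
Consider an admissible spacetime. Let $I$ be $\R$ or an open half-line, and suppose that all center cuts with mean time in $I$ are quiet.
\begin{enumerate}
\item For each $t\in I$ there is exactly one center cut $S_t=\{u=f_t\}$ of mean time $t$. These cuts smoothly foliate an open part of $\scri$, which is all of $\scri$ if $I=\R$.
\item A spacetime neighborhood of this part is foliated by time-flat STCMC spheres $\Sigma_{\sigma,t}$ of radius $\sigma$ and mean time $t$. The foliation extends smoothly to $\scri$, with leaves $S_t$ there.
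\item Given $\Lambda$ and a compact set $I'\subset I$, every time-flat STCMC sphere in $\mathcal B_\sigma(\Lambda)$ with sufficiently large radius $\sigma$ and mean time in $I'$ is a leaf.
\end{enumerate}
The hypothesis always holds on $(-\infty,-T)$ and $(T,\infty)$ for $T$ large. It holds on $\R$ if $\eta$ is small in terms of $\delta$ and the data on the cut $\{u=0\}$.
\end{thm}

The cuts $S_t$ move as a center of mass should. In the next statement, four-vectors are identified with affine functions on $\Sp$, and $P_\pm$ and $E_\pm$ are the limits of the Bondi energy-momentum and energy as $u\to\pm\infty$.

\begin{cor}\label{motion}
In every admissible spacetime, $f_t-tP_\pm/E_\pm$ converges uniformly as $t\to\pm\infty$, and the early and late leaves belong to one connected set of center cuts. In the setting of Theorem \ref{foliation}, if the news vanishes on the leaves with $t_1\le t\le t_2$, then $P$ and $J$ are constant there and $\partial_tf_t=P/E$.
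\end{cor}

Small total radiation cannot replace \eqref{quiet}.

\begin{prp}\label{burst}
There are admissible spacetimes of energy $1$ at $u=0$, radiating arbitrarily little energy, that contain a continuum of center cuts of mean time $0$, any two of which cross.
\end{prp}

The paper is organized as follows. Section \ref{prelim} collects the definitions. In Section \ref{round} we show that \eqref{system}, divided by suitable powers of $1/\sigma$, has a regular limit. The first equation selects the rest frame, and the second selects the supertranslation and, one order later, the center. Section \ref{cuts} contains the main estimate, which allows us to apply degree theory. The idea is that a cut displaced far from the source meets the radiation only in a thin belt. The radiative part of its dipole is then sublinear in the displacement, while the part due to the mass is linear. Corollary \ref{motion} and Proposition \ref{burst} are proved in Section \ref{com}.

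\section{Preliminaries and notations}\label{prelim}

\subsection{Main definitions and notations}
Let $h$ be the unit round metric on $\Sp\subset\R^3$. Operators, norms and integrals refer to $h$ unless indicated otherwise, and $\tf$ is the traceless Hessian.

\begin{dfn}\label{admissible}
We consider spacetimes containing a region $\{u\in\R,\ r>r_0(u),\ x\in\Sp\}$, with $r_0$ continuous, in which
\begin{equation}\label{BS}
g=-Ue^{2\beta}du^2-2e^{2\beta}du\,dr+r^2\gamma_{AB}(dx^A-V^Adu)(dx^B-V^Bdu)
\end{equation}
and $\det\gamma=\det h$. The coefficients are smooth in $(u,1/r,x)$ up to $\scri=\{1/r=0\}$, and the Ricci tensor vanishes to infinite order there. In the conventions of \cite[Section II]{FN},
\begin{equation}\label{expansion}
\begin{gathered}
U=1-\frac{2m}r+O(r^{-2}),\quad \gamma=h+\frac Cr+O(r^{-2}),\quad \beta=-\frac{|C|^2}{32r^2}+O(r^{-3}),\\
V=-\frac{\dv C}{2r^2}+\frac1{r^3}\Big(-\frac23Z+\frac1{16}\nabla|C|^2+\frac12C\cdot\dv C\Big)+O(r^{-4}).
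\end{gathered}
\end{equation}
Here $m$ is the mass aspect, $Z$ is the angular momentum aspect, the traceless tensor $C$ is the shear, and $N=\partial_uC$ is the news. The spacetime is \emph{admissible} if \eqref{decay} holds and the final energy-momentum $P_+$, defined below, is future timelike.
\end{dfn}

Bondi's mass loss formula reads
\begin{equation}\label{loss}
\partial_u\Psi=-\tfrac18|N|^2,\qquad \Psi:=m-\tfrac14\dv\dv C .
\end{equation}

The \emph{translations} are the functions $a=a^0+a^ix^i$ on $\Sp$. They form the kernel $\T$ of $\tf$, and carry the Minkowski product $\langle a,e\rangle=-a^0e^0+a^ie^i$. We write $|a|$ for the Euclidean norm of the coefficients. A translation is future timelike exactly when it is a positive function. We denote by $f_\perp$ the part of a function $f$ that is $L^2$-orthogonal to $\T$.

Let $\Hy=\{b\in\T: b>0,\ \langle b,b\rangle=-1\}$. The metrics $h_b=b^{-2}h$, $b\in\Hy$, are exactly the conformal multiples of $h$ of curvature one. The kernel of $\Delta_b+2$ consists of the functions $e/b$ with $e\in\T$ and $\langle e,b\rangle=0$. We let $\Pi_b$ be the $L^2(h_b)$-projection onto it. We will use the identities
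\begin{equation}\label{conformal}
\tf_b(f/b)=b^{-1}\tf f,\qquad 2\dv\dv\tf f=\Delta(\Delta+2)f .
\end{equation}

\subsection{Cuts and charges}
We identify the cut $\{u=f(x)\}$ with the function $f$. For a field $F$ on $\scri$ set $F[f](x)=F(f(x),x)$, and define
\begin{equation}\label{cutdata}
C_f=C[f]-2\tf f,\qquad m_f=\Psi[f]+\tfrac14\dv\dv(C[f]).
\end{equation}
We use two standard facts.

\smallskip\noindent\textbf{Change of Bondi system} (\cite{Sa}, \cite[Appendix C.5]{CJK}, \cite{CP}). For smooth $f$ and $b\in\Hy$ there are coordinates $(u',r',x')$ in which \eqref{BS} and \eqref{expansion} hold with $h_b$ in place of $h$. The functions $(u',1/r',x')$ are smooth in $(u,1/r,x)$, and
\[
u'=(u-f)/b+O(r^{-1}),\qquad r'=br+O(1),\qquad x'=x+O(r^{-1}).
\]
On the cut, $C'=C_f/b$, $m'=b^3m_f$ and $N'=N[f]$, with tensor indices down. We call this \emph{the system $(f,b)$}.

\smallskip\noindent\textbf{Charges and fluxes} (\cite{DS,WZ}; for the coordinate expressions see \cite{FN,GPS,CP}). An asymptotic symmetry is a vector field $\xi=\xi^u\partial_u+Y$ on $\scri$, where $Y$ is a conformal Killing field of $\Sp$ and $\xi^u=w(x)+\frac u2\dv Y$. Its charge $Q_f(\xi)$ on a cut $f$ is independent of the Bondi system. In any system in which the cut is $\{u=0\}$, it equals
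\begin{equation}\label{charge}
\frac1{8\pi}\int 2wm+\Big(Z-\tfrac14C\cdot\dv C-\tfrac1{16}\nabla|C|^2\Big)\cdot Y .
\end{equation}
Moreover, with $\delta_\xi C=\xi^uN+\mathcal L_YC-\frac12(\dv Y)C-2\tf\xi^u$,
\begin{equation}\label{flux}
Q_f(\xi)=Q_0(\xi)-\frac1{32\pi}\int_{\Sp}\int_0^{f(x)}N\cdot\delta_\xi C\,du .
\end{equation}

In particular $Q_f(w\partial_u)=\frac1{4\pi}\int wm_f$. The Bondi energy-momentum $P_f\in\T$ is defined by
\[
-\langle P_f,a\rangle=Q_f(a\partial_u)=\frac1{4\pi}\int a\Psi[f],\qquad a\in\T .
\]
By \eqref{decay} and \eqref{loss}, it has limits $P_\pm$ as $f\to\pm\infty$, and $P_f-P_+$ is future causal and bounded. Hence \emph{all the vectors $P_f$ lie in one compact subset of the open future cone.} We write $P_f=M_fb_f$ with $b_f\in\Hy$, and call $(f,b_f)$ the \emph{rest system} of the cut. The angular momentum $J$ of the cut is the restriction of \eqref{charge}, in the rest system, to $w=0$ and Killing fields $Y$.

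\begin{dfn}\label{centerdef}
Compute all quantities in the rest system of a cut $f$, and set $b=b_f$. Then $\Pi_bm=0$, so there is a unique $\psi$ with $(\Delta_b+2)\psi=-2m$ and $\Pi_b\psi=0$. The \emph{mass dipole} of the cut is the linear form on $\T$ given by
\begin{equation}\label{dipole}
D_f(e)=\frac1{8\pi}\int\Big\langle Z-\tfrac34C\cdot\dv C-\tfrac18d|C|^2-\psi\dv C,\ d(e/b)\Big\rangle_{h_b}d\mu_{h_b}.
\end{equation}
The cut is a \emph{center cut} if $\dv\dv C_f=0$ and $D_f=0$.
\end{dfn}

By \eqref{conformal}, the first condition has the same meaning in all systems $(f,b)$. When it holds, the normalization $\Pi_b\psi=0$ is immaterial. Indeed, for first eigenfunctions $y$ and $\tilde y$,
\begin{equation}\label{immaterial}
\int\tilde y\,\dv C\cdot\nabla y=-\int C(\nabla\tilde y,\nabla y)=-\frac12\int y\tilde y\,\dv\dv C=0 .
\end{equation}
On a shear-free cut, $D_f$ is the usual boost charge.

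\subsection{Spacetime curvatures}
Let $\Sigma$ be a spacelike sphere with outgoing and ingoing future null normals $L$ and $\Lb$, where $g(L,\Lb)=-2$. Let $\theta>0$ and $\thb$ be their expansions. The mean curvature vector is $\vec H=\frac12(\thb L+\theta\Lb)$, and $\mathcal H^2=-\theta\thb$. Set
\[
\omega(\cdot)=-\tfrac12g(\nabla_{\cdot}L,\Lb),\qquad \alpha=\omega-d\log\theta .
\]
The form $\alpha$ is unchanged if $L$ is rescaled or $g$ is multiplied by a constant. When $\mathcal H$ is a positive constant, $\alpha$ is, up to sign, the connection form of the orthonormal normal frame determined by $\vec H$. The Hawking mass of $\Sigma$ is $\sqrt{|\Sigma|/16\pi}\,\big(1-\frac1{16\pi}\int_\Sigma\mathcal H^2d\mu\big)$.

\section{Round surfaces}\label{round}

Set $\eps=1/\sigma$ and $X=C^{4,1/2}(\Sp)$. For $f,\varphi\in X$ let
\[
\Sigma(\eps,f,\varphi)=\{u=f(x),\ r=\eps^{-1}e^{\varphi(x)}\}.
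\]
In this section we compute in the metric $\eps^2g$ and normalize $L$ by $L(r)=r$. We denote the induced metric by $\hat g$, and put
\[
\mathcal E=-\tfrac14\theta\thb,\qquad \Theta=\eps^{-1}\alpha .
\]
Then \eqref{system} reads $\mathcal E=1$, $\dv_{\hat g}\Theta=0$. We will often use that a smooth function vanishing at $\eps=0$ remains smooth after division by $\eps$.

\subsection{The limit of infinite radius}

\begin{lem}\label{smooth}
For bounded jets and small $\eps\ge0$, the metric $\hat g$ is a smooth function of $\eps$ and the $1$-jet of $(f,\varphi)$. Likewise $\theta$, $\thb$ and $\omega$ are smooth functions of $\eps$ and the $2$-jet. At $\eps=0$,
\[
\hat g=e^{2\varphi}h,\qquad\theta=2,\qquad\omega=0,\qquad \mathcal E=e^{-2\varphi}(1-\Delta\varphi).
\]
In particular, $\Theta$ is a smooth function of $\eps$ and the $3$-jet.
\end{lem}

\begin{proof}
Use the coordinates $v=\eps u$ and $s=\eps r$. By \eqref{expansion},
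\[
\eps^2g=-dv^2-2\,dv\,ds+s^2h+\eps k,
\]
where the components of $k$ are smooth in $(\eps,u,s,x)$. Since $\partial_v=\eps^{-1}\partial_u$, the Christoffel symbols are also smooth in $(\eps,u,s,x)$. The surface is parametrized by $F=(\eps f,e^\varphi,x)$ and has $u=f$. This proves the smoothness statements, and shows that the components of $L$ and $\Lb$ are smooth in $\eps$ and the $1$-jet.

At $\eps=0$, the map $F$ parametrizes a section of the Minkowski light cone $\{v=0\}$, and $L=s\partial_s$. The limiting Christoffel symbols $\Gamma_{\lambda\mu\nu}$ differ from the flat ones by
\[
\tfrac12(v_\mu q_{\lambda\nu}+v_\nu q_{\lambda\mu}-v_\lambda q_{\mu\nu}),\qquad v_\mu=\partial_\mu v,\quad q=\partial_uk|_{\eps=0}.
\]
Now $q(\partial_s,\cdot)=0$, the tensor $q_{AB}=sN_{AB}$ is traceless, and $dv$ annihilates $L$ and the tangent vectors. So the difference contributes neither to the tangential derivatives of $L$ nor to $\vec H$. In Minkowski space $L$ is the position vector, which gives $\theta=2$ and $\omega=0$. The Gauss equation then shows that $\mathcal E$ is the curvature of $e^{2\varphi}h$.
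\end{proof}

\subsection{Graph regularity}

\begin{lem}\label{regularity}
Let $f,\varphi\in X$ solve \eqref{system}, with $\|f\|_{C^2}+\|\varphi\|_{C^2}\le\Lambda$ and $0<\eps\le\eps_0(\Lambda)$. Then $f$ and $\varphi$ are smooth, and are bounded in each $C^k$ independently of $\eps$.
\end{lem}

\begin{proof}
By Lemma \ref{smooth}, $\zeta=\eps^{-1}\log(\theta/2)$ and $\tilde\omega=\eps^{-1}\omega$ are smooth functions of $\eps$ and the $2$-jet. The equations give
\begin{equation}\label{zeta}
\Delta_{\hat g}\zeta=\dv_{\hat g}\tilde\omega,\qquad\theta=2e^{\eps\zeta},\qquad\thb=-2e^{-\eps\zeta}.
\end{equation}
Insert the last two formulas in the identity
\[
\Delta_{\hat g}F^\mu=\tfrac12(\thb L^\mu+\theta\Lb^\mu)-\hat g^{AB}\Gamma^\mu(\partial_AF,\partial_BF).
\]
Its right side becomes a smooth function of $\eps$, $\zeta$ and the $1$-jet. The $v$-component of this function vanishes at $\eps=0$. Indeed, there $L^v=0$, and the identity holds for every jet with $\theta=2$ and $F^v=0$.

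Hence $\Delta_{\hat g}f$ and $\Delta_{\hat g}e^\varphi$ are smooth functions of $\eps$, $\zeta$ and the $1$-jet. This is a quasilinear system for $(f,e^\varphi)$ with principal part $e^{-2\varphi}\Delta+O(\eps)$, so it is uniformly elliptic. Since $\zeta$ and $\tilde\omega$ are bounded and $\hat g$ is bounded in $C^1$, equation \eqref{zeta} bounds $\zeta$ in $W^{1,4}\subset C^{0,1/2}$. Schauder estimates then bound $(f,\varphi)$ in $C^{2,1/2}$. In the same way, a bound in $C^{k,1/2}$ with $k\ge2$ bounds $\zeta$ in $C^{k-1,1/2}$, and then $(f,\varphi)$ in $C^{k+1,1/2}$.
\end{proof}

\subsection{First order expansions}

\begin{lem}\label{first}
Let $f,\psi$ be smooth, let $b\in\Hy$, and let primes denote the data of the cut $f$ in the system $(f,b)$. There is a smooth function $\psi'$ such that, on $\Sigma(\eps,f,-\log b+\eps\psi)$,
\begin{gather}
\mathcal E=1-\eps\big((\Delta_b+2)\psi'+2\Psi'\big)+O(\eps^2),\label{E1}\\
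|\Sigma|_{\hat g}=4\pi+2\eps\int\psi'd\mu_{h_b}+O(\eps^2),\label{area}\\
\Theta=\tfrac12\dv_bC'+O(\eps).\label{Theta0}
\end{gather}
If $\dv\dv C_f=0$, then for $y=e/b$ with $e\in\T$ we also have
\begin{multline}\label{Theta1}
\int\langle\Theta,dy\rangle_{\hat g}\,d\mu_{\hat g}\\
=\eps\int\big\langle Z'-\tfrac34C'\cdot\dv_bC'-\tfrac18d|C'|_b^2-\psi'\dv_bC',\,dy\big\rangle_{h_b}d\mu_{h_b}+O(\eps^2).
\end{multline}
\end{lem}

\begin{proof}
In the system $(f,b)$ the surfaces form a smooth family $\Sigma(\eps,f'_\eps,\varphi'_\eps)$, with $f'_\eps=O(\eps)$ and $\varphi'_\eps=\eps\psi'+O(\eps^2)$. For $f'_\eps=0$, and with $y$ evaluated at $x'$, the four formulas are computed in Appendix \ref{direct}.

By Lemma \ref{smooth}, a term $f'_\eps=O(\eps)$ does not affect \eqref{Theta0}. It does not affect \eqref{E1} or \eqref{area} either, because $\mathcal E$ and $\hat g$ are independent of the cut at $\eps=0$.

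Next apply \eqref{Theta0} in the primed system to an arbitrary cut $f'$. At $(0,f',0)$, the left side of \eqref{Theta1} equals $\frac12\int\langle\dv_bC'_{f'},dy\rangle\,d\mu_{h_b}$, which is zero because $\tf_by=0$. So $f'_\eps$ contributes only $O(\eps^2)$ to \eqref{Theta1}. Finally, replacing $y(x')$ by $y(x)$ changes $y$ by $O(\eps)$. Integrating by parts, this changes the integral by $O(\eps^2)$, since $\dv\dv C_f=0$ implies $\dv_{\hat g}\Theta=O(\eps)$.
\end{proof}

\subsection{The STCMC equation and the rest frame}

\begin{prp}\label{stcmc}
There is a smooth $X$-valued map $\varphi(\eps,f)$, defined near $\{0\}\times X$ in $[0,\infty)\times X$, such that
\[
\mathcal E(\eps,f,\varphi(\eps,f))=1,\qquad\varphi(0,f)=-\log b_f.
\]
If $0<\eps_j\to0$, the pairs $(f_j,\varphi_j)$ converge in $X\times X$, and $\mathcal E(\eps_j,f_j,\varphi_j)=1$, then $\varphi_j=\varphi(\eps_j,f_j)$ for large $j$.
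\end{prp}

\begin{proof}
By Lemma \ref{smooth}, the map
\[
\mathcal G(\eps,f,b,\psi)=\eps^{-1}\big(\mathcal E(\eps,f,-\log b+\eps\psi)-1\big)\in C^{2,1/2}
\]
is smooth up to $\eps=0$. There it equals $W(f,b)-(\Delta_b+2)\psi$, where $W$ is a smooth function of $b$ and the $2$-jet of $f$. By \eqref{E1},
\begin{equation}\label{KW}
\int W(f,b)\,\frac eb\,d\mu_{h_b}=8\pi\langle P_f,e\rangle\qquad\text{whenever }\langle e,b\rangle=0.
\end{equation}
This holds for smooth $f$, and by approximation for all $f\in X$. With $e=x^i+b^ib$, the right side is $8\pi(P_f^i+b^i\langle P_f,b\rangle)$. These three numbers vanish simultaneously only at $b=b_f$. Their differential in $(b^1,b^2,b^3)$ at that point is $-8\pi M_f$ times the identity.

Thus, at $\eps=0$, the system $\mathcal G=0$, $\Pi_b\psi=0$ has a unique solution $(b,\psi)$. Its linearization there is injective and of index zero. The implicit function theorem gives local solutions, which patch together by local uniqueness, and we set $\varphi=-\log b+\eps\psi$.

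For the last claim, let $f=\lim f_j$. The limit of $\varphi_j$ has curvature one, so it equals $-\log b$ for some $b\in\Hy$. The tangent space of the family $\{-\log b\}$ is the range of $\Pi_b$. We may therefore write $\varphi_j=-\log b_j+w_j$, with $b_j\to b$, $w_j\to0$ and $\Pi_{b_j}w_j=0$. The equation gives
\[
\|(\Delta_{b_j}+2)w_j\|_{C^{2,1/2}}\le c(\eps_j+\|w_j\|_X^2),
\]
so $\psi_j=w_j/\eps_j$ is bounded in $X$. Taylor's formula now yields $(\Delta_b+2)\psi_j\to W(f,b)$. Hence $(b_j,\psi_j)$ converges to the solution found at $\eps=0$, and local uniqueness applies.
\end{proof}

\subsection{The time-flat equation and the center}
On $\Sigma(\eps,f,\varphi(\eps,f))$ define
\[
G^\eps(f)=\frac2{b_f}\,(\dv_{\hat g}\Theta)\,\frac{d\mu_{\hat g}}{d\mu_h}\in C^{0,1/2},\qquad
D^\eps_f(e)=-\frac1{16\pi\eps}\int e\,G^\eps(f),\quad e\in\T.
\]
Note that $D^\eps_f(b_f)=0$. For $\eps>0$, the sphere is time-flat if and only if
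\begin{equation}\label{reduced}
G^\eps(f)_\perp=0,\qquad D^\eps_f=0 .
\end{equation}

\begin{prp}\label{limit}
The maps $G^\eps(f)$ and $D^\eps_f$, and the Hawking mass of the sphere in the metric $g$, are smooth in $(\eps,f)$ up to $\eps=0$. We have $G^0(f)=\dv\dv C_f$. If $G^0(f)=0$, then $f$ is smooth, $D^0_f=D_f$, and the Hawking mass at $\eps=0$ is $M_f$.
\end{prp}

\begin{proof}
By \eqref{Theta0} and \eqref{conformal}, $\int wG^0(f)=\int C_f\cdot\tf w$ for every smooth $w$. So $G^0(f)=\dv\dv C_f$, which is orthogonal to $\T$. Hence $D^\eps_f$ is smooth. The Hawking mass equals
\[
\eps^{-1}\sqrt{|\Sigma|_{\hat g}/16\pi}\,\big(1-|\Sigma|_{\hat g}/4\pi\big),
\]
and it is smooth because $|\Sigma|_{\hat g}=4\pi$ at $\eps=0$.

If $G^0(f)=0$, then $\Delta(\Delta+2)f=\dv\dv(C[f])$, so $f$ is smooth. So is $\psi=\partial_\eps\varphi(0,f)$, which solves $(\Delta_b+2)\psi=W(f,b)$ for $b=b_f$. Apply Lemma \ref{first} with these $b$ and $\psi$. Equation \eqref{E1} gives $(\Delta_b+2)\psi'=-2\Psi'=-2m'$. Now \eqref{Theta1} and \eqref{immaterial} give $D^0_f=D_f$. The $h_b$-average of $\psi'$ is $-M_f$, so \eqref{area} gives the value of the Hawking mass.
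\end{proof}

\section{The center cuts}\label{cuts}

\subsection{A fixed point problem}
Write $f=a+f_\perp$ with $a\in\T$, and abbreviate $b=b_f$. By \eqref{conformal}, the equation $\dv\dv C_f=0$ is equivalent to
\[
f_\perp=\mathcal S\,C[f],\qquad \mathcal S:=\big(\Delta(\Delta+2)\big)^{-1}\dv\dv .
\]
The operator $\mathcal S$ gains two derivatives in Sobolev and H\"older spaces.

We next isolate the dependence of the dipole on $a$. For a conformal Killing field $Y$, set
\[
\xi_Y=\tfrac u2(\dv Y)\partial_u+Y,\qquad Y\!\cdot\! f=Y(f)-\tfrac12f\dv Y .
\]
The symmetry with angular part $Y$ that is tangent to the cut $f$ is $\xi_Y+(Y\!\cdot\! f)\partial_u$. For $e,\tilde e\in\T$ let $Y_{\tilde e,e}=\tilde e\nabla e-e\nabla\tilde e$. Checking on a basis gives
\begin{equation}\label{lorentz}
Y_{\tilde e,e}\!\cdot\! a=\langle a,e\rangle\tilde e-\langle a,\tilde e\rangle e .
\end{equation}
The $h_b$-gradient of $e/b$ is $Y=Y_{b,e}$. Comparing \eqref{dipole} with \eqref{charge}, we find
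\begin{equation}\label{split}
D_f(e)=Q_f(\xi_Y)+\frac1{4\pi}\int m_f\,(Y\!\cdot\! f)+B_{b,e}(z_f,z_f),\qquad z_f:=(C_f,m_f).
\end{equation}
Here $B_{b,e}$ is the symmetric bilinear form defined on pairs $z=(C,m)$ by
\[
B_{b,e}(z,z)=-\frac1{8\pi}\int\Big\langle\tfrac12C'\cdot\dv_bC'+\tfrac1{16}d|C'|_b^2+\psi\dv_bC',\ d(e/b)\Big\rangle_{h_b}d\mu_{h_b},
\]
where $C'=C/b$, $(\Delta_b+2)\psi=-2(1-\Pi_b)(b^3m)$ and $\Pi_b\psi=0$.

Set $\|z\|_s=\|C\|_{H^s}+\|m\|_{H^{s-2}}$. Then $\|\psi\|_{H^s}\le c\|z\|_s$. Each term of $B$ contains one derivative, which can be moved to either factor. So, for $b$ in a compact set,
\begin{equation}\label{bilinear}
|B_{b,e}(z,\tilde z)|+|\partial_bB_{b,e}(z,\tilde z)|\le c\,|e|\,\|z\|_0\|\tilde z\|_1 .
\end{equation}

Let $a^b=a+\langle a,b\rangle b$ be the part of $a$ orthogonal to $b$. By \eqref{lorentz}, the contribution of $Y\!\cdot\!a$ to \eqref{split} is $M_f\langle a^b,e\rangle$. Thus
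\begin{equation}\label{R}
\begin{gathered}
D_f(e)=M_f\langle a^b+R_f,e\rangle,\\
M_f\langle R_f,e\rangle:=Q_f(\xi_Y)+\frac1{4\pi}\int m_f\,(Y\!\cdot\! f_\perp)+B_{b,e}(z_f,z_f),
\end{gathered}
\end{equation}
and $R_f\in\T$ is orthogonal to $b$. Together with \eqref{cutdata} and \eqref{flux}, these formulas define $D_f$ and $R_f$ as smooth functions of $f\in X$.

Given a probability measure $\mu$ on $\Sp$ and $t\in\R$, define
\begin{equation}\label{K}
K(f)=\mathcal S\,C[f]-R_f+\tau b_f,\qquad\text{with $\tau\in\R$ chosen so that }\int K(f)\,d\mu=t.
\end{equation}
The map $K:X\to X$ is continuous and compact. Its fixed points are exactly the center cuts with $\int f\,d\mu=t$.

\subsection{A priori estimates}
In this subsection, $c$ depends only on $\delta$, an upper bound for $\eta$, the data $(m,C,Z)$ on $\{u=0\}$, and a compact set of future timelike vectors containing all $P_f$. By \eqref{decay}, \eqref{loss} and \eqref{flux}, on all of $\scri$ and for every cut $f$,
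\begin{equation}\label{global}
|C|+|\nabla C|+|\Psi|\le c,\qquad |\delta_{\xi_Y}C|+|Q_f(\xi_Y)|\le c\,|Y| .
\end{equation}
Here $|Y|$ is any fixed norm on the conformal Killing fields.

\begin{prp}\label{apriori}
Suppose that $f=\lambda K(f)$ for some $\mu$, $t$ and $\lambda\in[0,1]$. Then
\begin{gather}
|a^b|+\|f_\perp\|_{H^3}+\|C[f]\|_{H^1}\le c,\label{ap1}\\
c^{-1}(1+\lambda|t|)\le1+|f(x)|\le c\,(1+\lambda|t|)\qquad\text{for all }x\in\Sp.\label{ap2}
\end{gather}
For $|t|\le T$, the function $f$ is bounded in each $C^k$, independently of $\mu$ and $\lambda$.
\end{prp}

\begin{proof}
We have $f_\perp=\lambda\mathcal SC[f]$, $a^b=-\lambda R_f$ and $\int f\,d\mu=\lambda t$. Since $C[f]$ is bounded pointwise, $f_\perp$ is bounded in $W^{2,4}\subset C^1$, and $\|z_f\|_0\le c$. From $\nabla(C[f])=(\nabla C)[f]+df\otimes N[f]$ we obtain
\begin{equation}\label{H1}
\|C[f]\|_{H^1}+\|f_\perp\|_{H^3}+\|z_f\|_1\le c\big(1+|a|\,\|N[f]\|_{L^2}\big).
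\end{equation}
By \eqref{bilinear}, \eqref{R} and \eqref{global}, the remainder is only linear in these higher norms:
\begin{equation}\label{key}
|a^b|\le|R_f|\le c\big(1+\|m_f\|_{H^{-1}}\|f_\perp\|_{H^2}+\|z_f\|_0\|z_f\|_1\big)\le c\big(1+|a|\,\|N[f]\|_{L^2}\big).
\end{equation}

Because $a$ is an affine function, the area of the belt $\{x:|a(x)|\le|a|^{1/2}\}$ tends to zero uniformly as $|a|\to\infty$. Outside this belt, $|f|\ge|a|^{1/2}-c$. By \eqref{decay}, it follows that $\|N[f]\|_{L^2}\to0$ uniformly as $|a|\to\infty$. So \eqref{key} gives $|a^b|=o(|a|)$.

Now $a-a^b$ is a multiple of $b$, and $c^{-1}\le b(x)\le c$. Hence $|a(x)|\ge|a|/c$ for all $x$ once $|a|$ is large. Since $f_\perp$ is bounded, in all cases $1+|f(x)|$ is comparable to $1+|a|$ at every point. The function $f$ takes the value $\lambda t$ somewhere, which proves \eqref{ap2}.

By \eqref{decay}, we now have $|a|\sup|N[f]|\le c$. Inserting this in \eqref{H1} and \eqref{key} proves \eqref{ap1}. The higher bounds follow by iterating $f_\perp=\lambda\mathcal SC[f]$, starting from the $C^1$ bound.
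\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{apriori}, the Leray--Schauder degree \cite{LS} of $\mathrm{Id}-K$ on a large ball of $X$ is one. So $K$ has a fixed point. Taking for $\mu$ a Dirac mass, or the normalized area measure, proves (i).

We turn to (ii). Let $\mathcal C_T$ be the set of center cuts that meet $\{|u|\le T\}$. It is compact in $X$ by Proposition \ref{apriori}. It contains the fixed points of $K$ for all $\mu$ and all $|t|\le T$. Let $O_d$ be its open $d$-neighborhood. Choose $d$ and $\eps_0$ so small that the maps of Propositions \ref{stcmc} and \ref{limit} are defined and bounded, together with their first two derivatives, on $[0,\eps_0]\times O_{2d}$.

Define $R^\eps_f$ by $D^\eps_f(e)=M_f\langle a^b+R^\eps_f,e\rangle$. It is orthogonal to $b_f$. Set
\[
K^\eps(f)=f_\perp+\big(\Delta(\Delta+2)\big)^{-1}G^\eps(f)_\perp-R^\eps_f+\tau b_f,
\]
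with $\tau$ chosen as in \eqref{K}. The fixed points of $K^\eps$ are the solutions of \eqref{reduced} with $\int f\,d\mu=t$.

By Proposition \ref{limit}, $K^0(f)_\perp=K(f)_\perp=\mathcal SC[f]$, and $K^0(f)=K(f)$ whenever $f_\perp=\mathcal SC[f]$. So $K^0$ is compact, and the fixed points do not change along the segment from $K$ to $K^0$. Hence $\deg(\mathrm{Id}-K^0,O_d)=1$. Moreover,
\begin{equation}\label{gap}
\|y-K^0(y)\|_X\ge c_1>0\qquad\text{for all }y\in\partial O_d,\ \text{all $\mu$, and }|t|\le T.
\end{equation}
Otherwise, compactness of $K^0$ and weak compactness of the probability measures would produce an element of $\mathcal C_T$ on $\partial O_d$.

Let $\rho\ge0$ be small. To prescribe the radius $1/\rho$ and the mean time $t$, take the normalized area measure and put $\eps(\rho,f)=\rho$. To prescribe a point $(u,r,x)=(t,1/\rho,x_0)$, take the Dirac mass at $x_0$ and define $\eps(\rho,f)$ implicitly by
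\[
\eps\,e^{-\varphi(\eps,f)(x_0)}=\rho.
\]
This is possible because the $\eps$-derivative of the left side at $\eps=0$ is $b_f(x_0)\ge1/c$. In both cases, the map $\Xi_\rho(f)=K^{\eps(\rho,f)}(f)-K^0(f)$ and its differential are $O(\rho)$ on $O_{2d}$, uniformly in $x_0$ and $t$.

We remove $\Xi_\rho$, which need not be compact, by the contraction principle. For $y\in\overline{O_d}$ and small $\rho$, the equation $f=y+\Xi_\rho(f)$ has a solution $f_\rho(y)=y+O(\rho)$ that is continuous in $(\rho,y)$. The maps $y\mapsto K^0(f_\rho(y))$ form a compact homotopy starting at $K^0$. By \eqref{gap}, they have no fixed point on $\partial O_d$ for small $\rho$. Each therefore has a fixed point $y\in O_d$, and $f=f_\rho(y)$ satisfies $f=K^{\eps(\rho,f)}(f)$.

For $\rho>0$ this gives the required sphere. The functions $f$ and $\varphi$ are bounded in $X$ in terms of $T$, and are smooth by Lemma \ref{regularity}. This proves (ii).

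In (iii), Lemma \ref{regularity} gives a subsequence along which $(f_j,\varphi_j)$ converges smoothly, say to $(f,\varphi)$. By Proposition \ref{stcmc}, $\varphi_j=\varphi(\eps_j,f_j)$ for large $j$, and $e^{2\varphi}h=h_{b_f}$. So $f_j$ solves \eqref{reduced}. Proposition \ref{limit} shows that $f$ is a center cut and that the Hawking masses tend to $M_f$. \qed

\subsection{The linearized equations}

\begin{lem}\label{derivative}
Let $f$ be any cut, and let $n=\sup|N[f]|$. Suppose that $A\ge1$ bounds
\[
\|C[f]\|_{H^1},\quad\|\Psi[f]\|_{H^{-1}},\quad\|f_\perp\|_{H^3},\quad|Q_f(\xi_Y)|^{1/2},\quad\|(\delta_{\xi_Y}C)[f]\|_{L^2}
\]
for $|Y|\le1$, and that $nA\le1$. Let a dot denote the derivative with respect to $f$ in a direction $w$. Then
\[
|\dot P|\le cn^2\|w\|_{L^2},\qquad|\dot R|\le cA\big(n\|w\|_{L^2}+\|w_\perp\|_{H^2}\big).
\]
This holds in any Bondi system, with $c$ depending only on a compact set of future timelike vectors containing $P_f$.
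\end{lem}

\begin{proof}
The derivatives of $C[f]$ and $\Psi[f]$ are $wN[f]$ and $-\frac18w|N[f]|^2$. This gives the bound on $\dot P$, and also
\[
\|\dot z_f\|_0\le c\big(n\|w\|_{L^2}+\|w_\perp\|_{H^2}\big).
\]
Differentiate \eqref{R}, first holding $b$ and $M_f$ fixed. By \eqref{flux}, the first term contributes at most $cnA\|w\|_{L^2}$. The second contributes at most
\[
c\big(\|\dot m_f\|_{H^{-2}}\|f_\perp\|_{H^3}+\|m_f\|_{H^{-1}}\|w_\perp\|_{H^2}\big).
\]
By \eqref{bilinear}, the third contributes at most $cA\|\dot z_f\|_0$. Finally, the variation of $b$ and $M_f$ contributes at most $cA^2|\dot P|\le cnA\|w\|_{L^2}$.
\end{proof}

Consider the maps
\[
\Phi^\eps(f)=\big(G^\eps(f)_\perp,\ D^\eps_f(x^1),\ D^\eps_f(x^2),\ D^\eps_f(x^3)\big)\in C^{0,1/2}_\perp\times\R^3 .
\]
Their zeros are the solutions of \eqref{reduced}, and the zeros of $\Phi^0$ are the center cuts. The differential of $\Phi^0$ is a compact perturbation of $(-\Delta(\Delta+2),0)$, so it is Fredholm of index one.

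\begin{lem}\label{lapse}
There is a universal $\nu_0>0$ such that, at every center cut satisfying \eqref{quiet}, the differential of $\Phi^0$ is surjective and its kernel is spanned by a positive function.
\end{lem}

\begin{proof}
Consider the linearizations of the equations $\dv\dv C_f=0$ and $D_f=0$. Their solutions are smooth. Both equations are covariant under changes of Bondi system, so we may pass to the rest system of the cut $S$. After scaling the metric, $f=0$, $b=1$ and $M=1$.

Let $\kappa$ be the fraction in \eqref{quiet}, so that $\nu(S)=n\kappa$. Since $m$ has average one, $\kappa\ge1/c$. On $S$ we have $\Psi=m$. The charges $Q_0(\xi_Y)$ are components of $J$ for rotations. For boosts they are $O(\kappa^2)$, by \eqref{split} and $D_0=0$. So, if $\nu_0$ is small, Lemma \ref{derivative} applies with $A=c\kappa$ and with universal constants.

The linearized equations are
\begin{equation}\label{linear}
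w_\perp=\mathcal S(wN),\qquad w_1+\dot R=0,
\end{equation}
where $w_1$ is the component of $w$ in the span of the $x^i$. The first gives $\|w_\perp\|_{H^2}\le cn\|w\|_{L^2}$. For small $\nu_0$, its solution space therefore has dimension at most four. As $dG^0$ has index four, $G^0$ is a submersion into $C^{0,1/2}_\perp$ at $S$. On its zero set, $D^0_f=D_f$. Hence \eqref{linear} describes exactly the kernel of $d\Phi^0$.

The second equation and Lemma \ref{derivative} give $|w_1|\le c\nu(S)\|w\|_{L^2}$. If $\bar w$ is the average of $w$, we obtain $\|w-\bar w\|_{H^2}\le c\nu(S)\|w\|_{L^2}$. For small $\nu_0$ this implies
\begin{equation}\label{lapsebound}
\sup|w-\bar w|\le c\,\nu(S)\,|\bar w|\le\tfrac12|\bar w|.
\end{equation}
So the kernel has dimension at most one, and its nonzero elements vanish nowhere. Since the index is one, the lemma follows.
\end{proof}

\subsection{Uniqueness of the leaves}

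\begin{lem}\label{ends}
Every center cut $S$ of mean time $t$ satisfies $\nu(S)\le c\eta(1+|t|)^{-1-\delta}$, with $c$ as in Proposition \ref{apriori}. For $|t|$ large, there is only one such cut.
\end{lem}

\begin{proof}
By \eqref{ap2}, $\sup|N[f]|\le c\eta(1+|t|)^{-1-\delta}$. By \eqref{ap1}, the norms of the shear and mass aspect in \eqref{quiet} are bounded. The components of $J$ are
\[
Q_f(\xi_Y)+\frac1{4\pi}\int m_f\,(Y\!\cdot\!f),\qquad Y=Y_{\tilde e,e},\quad\langle e,b\rangle=\langle\tilde e,b\rangle=0.
\]
By \eqref{lorentz}, $Y\!\cdot\!a$ does not contribute, so $J$ is bounded too. This proves the first claim.

Let $t\to\pm\infty$. By \eqref{ap2} and \eqref{loss}, $|P_f-P_\pm|\le c|t|^{-1-2\delta}$. The fixed point equation gives
\begin{equation}\label{aformula}
a=(t+R_f^0)\,\frac{P_f}{P_f^0}-R_f .
\end{equation}
Hence $f=tP_\pm/E_\pm+O(1)$ in $H^3$.

Suppose that $f$ and $\tilde f$ are center cuts of mean time $t$, and let $w=f-\tilde f$. On the segment joining them, Lemma \ref{derivative} applies with $A\le c$ and $n\le n_t:=c|t|^{-1-\delta}$. We obtain successively
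\[
\|w_\perp\|_{H^2}\le cn_t\|w\|_{L^2},\quad|R_f-R_{\tilde f}|\le cn_t\|w\|_{L^2},\quad|P_f-P_{\tilde f}|\le cn_t^2\|w\|_{L^2}.
\]
With \eqref{aformula}, this yields $\|w\|_{L^2}\le c(n_t+|t|n_t^2)\|w\|_{L^2}$. So $w=0$ for large $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
By Lemma \ref{lapse}, the center cuts with mean time in $I$ form a one-dimensional manifold on which the mean time is a local diffeomorphism. By Proposition \ref{apriori} this map to $I$ is proper, and by Theorem \ref{main} it is onto. It is therefore a covering, and by Lemma \ref{ends} it has one sheet. Lemma \ref{lapse} gives $\partial_tf_t>0$. By \eqref{ap2}, $f_t\to\pm\infty$ uniformly as $t\to\pm\infty$.

By the implicit function theorem, for small $\eps$ the equation $\Phi^\eps(f)=0$ has a unique solution $f_{\eps,t}$ of mean time $t$ near $f_t$. Let $\varphi_{\eps,t}=\varphi(\eps,f_{\eps,t})$. These functions depend smoothly on $(\eps,t)$ with values in $X$. They are locally bounded in every $C^k$, by Lemma \ref{regularity} and Proposition \ref{apriori}. By interpolation, they are smooth in $(\eps,t,x)$. In particular, (i) holds.

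Now consider the map
\[
(\eps,t,x)\longmapsto(1/r,u,x)=\big(\eps e^{-\varphi_{\eps,t}(x)},\ f_{\eps,t}(x),\ x\big).
\]
It takes $\{\eps=0\}$ diffeomorphically onto $\bigcup_{t\in I}S_t$, and its differential is invertible along $\{\eps=0\}$. So it is a diffeomorphism from a set of the form $\{0\le\eps<\eps_0(t)\}\times\Sp$ onto a neighborhood of that part of $\scri$. This proves (ii).

Suppose that (iii) fails along a sequence of radii tending to infinity. By the proof of Theorem \ref{main}(iii), a subsequence satisfies $\varphi_j=\varphi(\eps_j,f_j)$, $\Phi^{\eps_j}(f_j)=0$ and $f_j\to f_t$ for some $t\in I'$. This contradicts the local uniqueness of $f_{\eps,t}$.

The last two assertions follow from the bound on $\nu(S)$ in Lemma \ref{ends}. For small $\eta$, the constant there depends only on $\delta$ and the data at $u=0$, because $P_f=P_0+O(\eta^2)$ for all $f$.
\end{proof}

\section{Center of mass and spin}\label{com}

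Center cuts and their rest systems are determined by the spacetime. So, along the foliation of Theorem \ref{foliation}, the energy-momentum and the angular momentum $J$ are free of supertranslation ambiguity, and $J$ may be called the spin of the system. A stationary vacuum end of positive mass, such as that of Kerr, has a Bondi system with $C=0$, $m$ constant and $\dv Z=0$ \cite[Section II D]{FN}. Its center cuts are then exactly the cuts $\{u=t\}$ of that system.

\subsection{Motion of the center}

\begin{proof}[Proof of Corollary \ref{motion}]
Let $t\to\pm\infty$. By \eqref{decay} and \eqref{ap2}, $C[f_t]$ and $\Psi[f_t]$ converge uniformly, and the charges $Q_{f_t}(\xi_Y)$ converge. So $(f_t)_\perp$ converges in $H^2$ and $z_{f_t}$ converges in $\|\cdot\|_0$. By \eqref{ap1}, they stay bounded in $H^3$ and $\|\cdot\|_1$ respectively. It follows from \eqref{bilinear} and \eqref{R} that $R_{f_t}$ converges. Since $t(P_{f_t}-P_\pm)\to0$, formula \eqref{aformula} shows that $f_t-tP_\pm/E_\pm$ converges.

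The degree of $\mathrm{Id}-K$ is one for all $t$, with uniform bounds for $|t|\le T$. By the Leray--Schauder continuation principle \cite{LS}, a connected set of center cuts joins mean time $-T$ to mean time $T$. For large $T$ it contains $f_{-T}$ and $f_T$, by Lemma \ref{ends}.

Finally, suppose that the news vanishes on the leaves with $t_1\le t\le t_2$. Then $\nu(S_t)=0$, and by \eqref{lapsebound} the variation of $S_t$ is constant in its rest system. That is, $\partial_tf_t$ is a multiple of $b_{f_t}$. It has average one, so it equals $P/E$. By \eqref{flux}, $P$ is constant. By \eqref{lorentz}, $Y\!\cdot\!P=0$ for the Killing fields $Y$ of the rest frame. So the rotations tangent to $S_t$ do not depend on $t$, and \eqref{flux} shows that $J$ is constant.
\end{proof}

\subsection{A short burst of radiation}

\begin{proof}[Proof of Proposition \ref{burst}]
Choose a smooth even function $F$ on $[-1,1]$ with integral zero, vanishing only at $\pm\frac12$, and with $F(z)=z-\frac12$ near $\frac12$. Let $w=F(x^3)$. Near each component of its zero set, $w$ agrees with a translation, so $\tf w=0$ there. Hence $N_*=2w^{-1}\tf w$ is a smooth traceless tensor. It is invariant under the antipodal map.

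Let $\chi$ be a smooth cutoff function of compact support, equal to one near $0$, and let $\ell>0$. Prescribe
\[
C(u,x)=u\,\chi(u/\ell)\,N_*(x),\qquad m|_{u=0}=1,\qquad Z|_{u=0}=0 .
\]
These are free data for a formal solution of the vacuum equations in powers of $1/r$ \cite{Sa}. By Borel's lemma, they come from a metric as in Definition \ref{admissible}. The news has compact support and is bounded independently of $\ell$, so the radiated energy is $O(\ell)$. For small $\ell$ the spacetime is admissible.

For small $|s|$, the cut $f=sw$ has mean time zero, and $C_f=swN_*-2s\tf w=0$. The data and the cut are invariant under the antipodal map. So $b_f=1$ and $D_f(x^i)=-D_f(x^i)=0$. All these cuts are therefore center cuts, and any two of them cross along $\{w=0\}$.
\end{proof}

\appendix
\section{A direct computation}\label{direct}

We prove \eqref{E1}--\eqref{Theta1} for the surfaces
\[
\{u=0,\ r=\varrho(x)\},\qquad\varrho=\eps^{-1}+\psi+O(\eps),
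\]
dropping the primes. We compute in the metric $g$.

The coordinate spheres have null normals
\[
L=-\nabla u=e^{-2\beta}\partial_r,\qquad\Lb=2(\partial_u+V)-U\partial_r,
\]
and area form $r^2d\mu_h$. Hence $\theta=2e^{-2\beta}/r$ and $\thb=2\dv V-2U/r$. By \eqref{expansion},
\[
-\tfrac14r^2\theta\thb=1-\frac{2\Psi}r+O(r^{-2}).
\]
This is \eqref{E1} for $\psi=0$. The general case follows from Lemma \ref{smooth}, since the linearization of $e^{-2\varphi}(1-\Delta\varphi)$ at $\varphi=0$ is $-(\Delta+2)$. The area form of the graph is $\varrho^2d\mu_h$, which gives \eqref{area}.

The relevant Christoffel symbols of \eqref{BS} are
\[
\Gamma^u_{Ar}=0,\qquad\Gamma^u_{AB}=\tfrac12e^{-2\beta}\partial_r(r^2\gamma_{AB}),\qquad\Gamma^u_{Au}=\partial_A\beta-\tfrac12e^{-2\beta}\partial_r(r^2\gamma_{AB}V^B).
\]
On a coordinate sphere we therefore have $\nabla_AL=\chi_A^B\partial_B+\omega^0_AL$, where
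\[
\chi=e^{-2\beta}\Big(\frac1r+\frac12\gamma^{-1}\partial_r\gamma\Big),\qquad\omega^0_A=-\partial_A\beta+\tfrac12e^{-2\beta}r^2\gamma_{AB}\partial_rV^B .
\]
The graph has the same null normal $L$ and the same formula for $\theta$. Its tangent vectors are $\partial_A+(\partial_A\varrho)e^{2\beta}L$. Since $\nabla_LL=0$, its connection form is $\omega=\omega^0-e^{2\beta}\chi\cdot d\varrho$. It follows that
\[
\alpha=\omega^0-\tfrac12(\gamma^{-1}\partial_r\gamma)\cdot d\varrho+2\,d(\beta|_\Sigma).
\]
Inserting \eqref{expansion}, we find
\[
\alpha=\frac\eps2\dv C+\eps^2\Big(Z-\tfrac14C\cdot\dv C-\tfrac18d|C|^2-\tfrac12\psi\dv C+\tfrac12C\cdot d\psi\Big)+O(\eps^3).
\]
This proves \eqref{Theta0}.

By conformal invariance, the left side of \eqref{Theta1} equals $\eps^{-1}\int\gamma^{AB}\alpha_A\partial_By$, where $\gamma^{AB}=h^{AB}-\eps C^{AB}+O(\eps^2)$. The term $-\eps C^{AB}$ changes the coefficient of $C\cdot\dv C$ from $-\frac14$ to $-\frac34$. Since $\tf y=0$,
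\[
\int\dv C\cdot\nabla y=0,\qquad\int C(\nabla\psi,\nabla y)=-\int\psi\dv C\cdot\nabla y .
\]
Combining these identities gives \eqref{Theta1}.

\end{document}
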